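\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bc}{\mathbf c}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Stationarity and tail behavior of BEKK-GARCH processes with general noise:
A nonlinear recurrence approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
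We study BEKK-GARCH processes of arbitrary order whose noise has a positive density but need not
be Gaussian, spherical or symmetric. For all coefficient matrices outside an explicit null set, a
strictly stationary solution exists if and only if a Lyapunov exponent is negative, and it is
multivariate regularly varying with exact Pareto tails. The null set cannot be removed. For the
scalar BEKK process with a smooth noise density, the tail is a continuous mixture of power laws. In
the non-degenerate case it has order $x^{-\alpha}(\log x)^{-(d-1)/2}$, and the extremes concentrate
on finitely many directions.
\end{abstract}

\section{Introduction}
This paper determines when the BEKK-GARCH process of Engle and Kroner (1995) is strictly
stationary, and how heavy its tails are, without assuming any symmetry of the noise. The process
takes values in $\R^d$ and is given by
\begin{align}
 X_t&=H_t^{1/2}Z_t,\label{bekk1}\\
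 H_t&=C+\sum_{i=1}^q\sum_{j=1}^lA_{ij}X_{t-i}X_{t-i}'A_{ij}'
       +\sum_{i=1}^p\sum_{j=1}^lB_{ij}H_{t-i}B_{ij}'.\label{bekk2}
\end{align}
Here $p,q,l\ge1$, $C$ is positive definite, $A_{ij}$ and $B_{ij}$ are real $d\times d$ matrices,
$H_t^{1/2}$ is the symmetric square root, and $(Z_t)$ is i.i.d. If all $B_{ij}$ vanish and $Z_t$ is
Gaussian, the process has the law of the solution to a linear stochastic recurrence equation (SRE).
Matsui and Pedersen (2022) use this to describe its tails. They end by asking for the tails of
GARCH-type BEKK processes with non-Gaussian noise, where that representation is lost.

We answer this question for almost every choice of the coefficient matrices. The process has a
stationary solution exactly when a Lyapunov exponent is negative, and all its finite-dimensional
distributions then have Pareto tails with a common index. We also show that the answer is different
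for the scalar BEKK process. There every direction $u$ has its own index $\alpha(u)$, and the tail
is of order $\int x^{-\alpha(u)}du$. Consequently two noise laws with the same marginals can give
asymptotically independent and asymptotically dependent components.

Noise without rotational symmetry is common in applications. Skewed densities are fitted to returns
(Bauwens and Laurent, 2005), and independent non-Gaussian components are used to identify
structural shocks (Hafner et al., 2022). In such models the tail index decides which moments exist,
and the spectral measure decides whether large losses occur together.

Section~\ref{s:rec} writes the process as a nonlinear recurrence, and Section~\ref{s:exist} relates
our results to earlier work. Section~\ref{s:prel} collects tools. Section~\ref{s:full} treats
irreducible coefficients and Section~\ref{s:scalar} the scalar process, whose longer proof is in
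the Appendix. Section~\ref{s:concl} lists what remains open.

We write $\cS_+$ for the positive semidefinite $d\times d$ matrices, with their usual order, and
$\|\cdot\|$ for the Frobenius norm. The letters $K,c,\eta$ denote positive constants that may
change from line to line; $x\lesssim y$ means $x\le Ky$, and $x\asymp y$ means
$x\lesssim y\lesssim x$. We put $\mu(g)=\int g\,d\mu$. The uniform probability on the unit sphere
$\S^{d-1}$ is $du$, and $Z$ is a copy of $Z_t$.

\section{The BEKK process as a nonlinear recurrence equation}\label{s:rec}
The following assumption is in force throughout.

\begin{assumption}\label{a:noise}
$Z$ has a Lebesgue density $f$ that is positive almost everywhere, and
$s_\infty:=\sup\{s\ge0:\E|Z|^s<\infty\}>0$.
\end{assumption}

A \emph{stationary solution} is a strictly stationary process $(X_t,H_t,Z_t)_{t\in\mathbb Z}$ with
$H_t\in\cS_+$ that satisfies \eqref{bekk1}--\eqref{bekk2}, and in which $Z_t$ is independent of
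$(X_s,H_s,Z_s)_{s<t}$. Uniqueness always means uniqueness in law.

Let $m=\max(p,q)$, $\Phi_i(S)=\sum_jA_{ij}SA_{ij}'$ and $\Psi_i(S)=\sum_jB_{ij}SB_{ij}'$, where
undefined matrices are zero. For an $m$-tuple $U=(U^1,\dots,U^m)$ of symmetric matrices put
\[
 (\cB U)^k=\Psi_k(U^1)+U^{k+1},\qquad U^{m+1}=0.
\]
Further, let $\Phi(S)=(\Phi_1(S),\dots,\Phi_m(S))$, $\bc=(C,0,\dots,0)$ and
$F(U,x)=\cB U+\Phi(xx')$. The variables
\[
 U_t^k=1_{\{k=1\}}C+\sum_{i=k}^m\big[\Phi_i(X_{t+k-i}X_{t+k-i}')+\Psi_i(H_{t+k-i})\big]
\]
satisfy $U_t^1=H_{t+1}$ and $U_t=\bc+F(U_{t-1},X_t)$. Define
\[
 \Gamma_n(x_1,\dots,x_n)=\sum_{k=1}^n\cB^{n-k}\Phi(x_kx_k'),
\]
and let $\cK\subset\cS_+^m$ be the closure of the union of the ranges of all $\Gamma_n$. It is a
closed cone, and $F$ maps $\cK\times\R^d$ into $\cK$.

\begin{lemma}\label{l:state}
If $\cB^n\bc\to0$, then $\cB^n\to0$. This holds whenever a stationary solution exists. If
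$\cB^n\to0$, let $H_*\ge C$ be the first block of $(I-\cB)^{-1}\bc$. Then the stationary solutions
correspond, through $H_{t+1}=H_*+Y_t^1$, to the stationary versions of the Markov chain on $\cK$
given by
\begin{equation}\label{chain}
 Y_t=G(Y_{t-1},Z_t),\qquad G(Y,z)=F\big(Y,(H_*+Y^1)^{1/2}z\big).
\end{equation}
\end{lemma}

\begin{proof}
If $U\in\cS_+^m$ has only its $k$th block non-zero, then $\cB^{k-1}U\le K\bc$. Such $U$ span the
space and $\cB$ preserves order, which gives the first claim. A stationary solution has
$U_t\ge\sum_{n\ge0}\cB^n\bc$, which gives the second. Next, $Y_t=U_t-(I-\cB)^{-1}\bc$ satisfies
$Y_t=\cB^nY_{t-n}+\Gamma_n(X_{t-n+1},\dots,X_t)$. The first term tends to zero in probability, so
$Y_t\in\cK$ and \eqref{chain} holds. Conversely, iterating $U_t=\bc+F(U_{t-1},X_t)$ gives
\eqref{bekk2}.
\end{proof}

Far from the origin $H_*$ is negligible, which leads to the \emph{homogeneous chain}
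\begin{equation}\label{hom}
 Y^\circ_t=G^\circ(Y^\circ_{t-1},Z_t),\qquad G^\circ(Y,z)=F\big(Y,(Y^1)^{1/2}z\big).
\end{equation}
It is defined for every $\cB$. We write $H^\circ_t$ for the first block of $Y^\circ_{t-1}$ and
$X_t^\circ=(H_t^\circ)^{1/2}Z_t$. The kernels of \eqref{chain} and \eqref{hom} are $P$ and
$P^\circ$. The map $G^\circ(\cdot,z)$ is positively homogeneous, but in general it is neither
linear nor monotone. We measure size and distance by
\[
 |Y|^2=\sum_k\tr Y^k,\qquad
 \varrho(Y,\wt Y)^2=\sum_k\big\|(Y^k)^{1/2}-(\wt Y^k)^{1/2}\big\|^2,
\]
so that $|t^2Y|=t|Y|$. The set $\Theta=\{Y\in\cK:|Y|=1\}$ is compact.

\section{Existing results and our contributions}\label{s:exist}
The closest earlier results are the following.
\begin{enumerate}[(a)]
\item For $d=1$, the stationarity criterion is due to Nelson (1990) and Bougerol and Picard
(1992). Regular variation follows from Kesten (1973) and Goldie (1991); see Basrak et al.\ (2002).
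\item For general $d$ and noise with a density, Boussama et al.\ (2011) prove geometric ergodicity
under a second-moment condition. Their result does not describe the tails.
\item For Gaussian BEKK-ARCH processes, tails are studied by Pedersen and Wintenberger (2018),
Matsui and Pedersen (2022) and Mentemeier and Wintenberger (2022). Triangular SREs can have
logarithmic corrections with positive exponents (Damek and Matsui, 2022). All of this work rests
on linear recurrences.
\item Pareto tails are known for nonlinear recursions that are asymptotic to random similarities
(Mirek, 2011), and for asymptotically linear recursions on the line (Cline, 2007; Alsmeyer et al.,
2023). The limit \eqref{hom} is of neither type.
\end{enumerate}
We know of no sharp stationarity criterion and no tail asymptotics for
\eqref{bekk1}--\eqref{bekk2} when $d\ge2$ and the noise lacks rotational symmetry. We obtain:
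\begin{enumerate}[(1)]
\item a necessary and sufficient condition for stationarity, including the boundary case, under an
algebraic condition that holds for almost all coefficients (Theorem~\ref{t:stat});
\item exact Pareto tails for the whole process under the same condition (Theorem~\ref{t:tail});
\item exact tail asymptotics for the scalar BEKK process, which are in general not of Pareto type
(Theorem~\ref{t:scalar}).
\end{enumerate}

For (1) and (2), two observations replace linearity. In square-root coordinates the recursion is
Lipschitz, even at singular matrices. Moreover, the homogeneous chain leaves the singular matrices
in bounded time, which makes a power of its transfer operator compact. For (3) the direction of a
large $H_t$ freezes, and compactness fails. We then analyze each direction separately, and obtain
the required regularity in the direction by differentiating the model along rotations.

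Several ideas are borrowed. Studying stability through the angular part of a homogeneous chain
follows Cline and Pu (2004). Transfer operators of this kind are central to Guivarc'h and Le Page
(2016). The use of Mellin transforms and Landau's theorem for SREs is also classical; see de Calan
et al.\ (1985) and Buraczewski et al.\ (2009). The perturbation of an invariant law in a weighted
norm is as in Kartashov (1986).

\section{Preliminaries}\label{s:prel}
Part (a) of the first lemma is the Wiener--Ikehara theorem (Korevaar, 2004, Chapter III), applied
to $t\mapsto\int_{[1,e^t]}x^{\alpha+1}\mu(dx)$ and followed by integration by parts. Part (b) is
Landau's theorem (Widder, 1941, Chapter II).

\begin{lemma}\label{l:taub}
Let $\mu$ be a finite measure on $[0,\infty)$ such that $M(s)=\int x^s\mu(dx)$ converges for
$0<\re s<\alpha$.
\begin{enumerate}[(a)]
\item If $M(s)-\beta/(\alpha-s)$ extends holomorphically to a neighborhood of the line
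$\re s=\alpha$, then $x^\alpha\mu(x,\infty)\to\beta/\alpha$.
\item If $M$ extends holomorphically to a neighborhood of $\alpha$, then the integral converges
for some $s>\alpha$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:lip}
For $Y,\wt Y\in\cK$ and $z\in\R^d$,
\[
 \varrho\big(G^\circ(Y,z),G^\circ(\wt Y,z)\big)\lesssim(1+|z|)\varrho(Y,\wt Y),\qquad
 \varrho\big(G(Y,z),G^\circ(Y,z)\big)\lesssim|z|.
\]
In particular $|G^\circ(Y,z)|\lesssim(1+|z|)|Y|$. If $B_{11}$ is invertible, then
$|F(Y,x)|\ge c|Y|$.
\end{lemma}

\begin{proof}
Araki and Yamagami (1981) proved that
$\|(MM')^{1/2}-(NN')^{1/2}\|\le\sqrt2\,\|M-N\|$ for matrices $M,N$ of the same size. The $k$th
block of $F(Y,x)$ is $MM'$, where $M$ is formed by placing the matrices $B_{kj}(Y^1)^{1/2}$,
$(Y^{k+1})^{1/2}$ and $A_{kj}x$ side by side. Hence
$\varrho(F(Y,x),F(\wt Y,\wt x))\lesssim\varrho(Y,\wt Y)+|x-\wt x|$. The same inequality shows that
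$(H_*+Y^1)^{1/2}-(Y^1)^{1/2}$ is bounded. This gives the upper bounds. Finally,
$|F(Y,x)|^2\ge\tr(B_{11}Y^1B_{11}')+\sum_{k\ge2}\tr Y^k$.
\end{proof}

Let $\cK_+=\{Y\in\cK:\det Y^1\ne0\}$, which is relatively open in $\cK$.

\begin{lemma}\label{l:smooth}
There is $n_1$ such that (a) $Y\mapsto P^{n_1}(Y,\cdot)$ is continuous on $\cK$ in total
variation, and (b) no two of these measures are mutually singular. If $B_{11}$ is invertible, the
same is true for $P^\circ$ on $\cK_+$.
\end{lemma}

\begin{proof}
Let $E$ be the linear span of all $\cB^k\Phi(S)$, let $D=\dim E$, and let $E_1=\cB^DE$. Then
$\cK\subset E$ and $\cB^kE=E_1$ for $k\ge D$. With $n_1=D^2+D$ and $J=\cB^D\Gamma_{D^2}$,
\begin{equation}\label{split}
 Y_{n_1}=\big[\cB^{n_1}Y_0+J(X_1,\dots,X_{D^2})\big]+\Gamma_D(X_{D^2+1},\dots,X_{n_1}).
\end{equation}
The bracket lies in $E_1$. The range of the derivative of $J$ is the sum, over $D\le k<n_1$, of
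the spaces $\{\cB^k\Phi(x_kv'+vx_k'):v\in\R^d\}$, where the $x_k$ are the arguments of $J$ in
reverse order. By the Cayley--Hamilton theorem, the ranges of $\cB^k\Phi$ for any $D$ consecutive
$k\ge D$ span $E_1$. So, as long as the sum is smaller than $E_1$, some $x_k$ in the next group of
$D$ indices can be chosen to enlarge it. Thus the polynomial map $J$ is a submersion onto $E_1$ at
some point, and hence almost everywhere. The image $\mathcal U$ of its regular points is a
non-empty open cone in $E_1$.

In both cases of the lemma all conditional scale matrices are non-singular; for $P^\circ$ use
$H^\circ_{t+1}\ge B_{11}H^\circ_tB_{11}'$. Hence $(X_1,\dots,X_{n_1})$ has an almost everywhere
positive density. This density depends continuously on $Y_0$ in $L^1$, because
$S\mapsto f(S^{-1}\cdot)/|\det S|$ is $L^1$-continuous on invertible matrices. It follows that
$(J(X_1,\dots,X_{D^2}),X_{D^2+1},\dots,X_{n_1})$ has an $L^1$-continuous density on
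$E_1\times\R^{dD}$, which is positive almost everywhere on $\mathcal U\times\R^{dD}$. Now (a)
follows from \eqref{split} and the $L^1$-continuity of translations. Part (b) follows because any
two translates of $\mathcal U$ meet in a non-empty open set.
\end{proof}

\begin{lemma}\label{l:erg}
Let $\cB^n\to0$. Suppose that $\cV\ge1$ is continuous on $\cK$, has compact sublevel sets, and
satisfies $P\cV\le(1-\eta)\cV+K$. Then $P$ has a unique invariant law $\pi$, $\pi(\cV)<\infty$, and
$|P^ng-\pi(g)|\le Ke^{-cn}\cV$ for all $|g|\le\cV$. The stationary solution is geometrically
$\beta$-mixing.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:smooth}(a), \eqref{chain} is a T-chain. The point $0$ is reachable, since
$\cB^n\to0$ and the $X_t$ can be arbitrarily small. So the chain is $\psi$-irreducible and compact
sets are petite (Meyn and Tweedie, 2009, Proposition 6.2.1 and Theorem 6.2.5). It is aperiodic by
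Lemma~\ref{l:smooth}(b). The conclusion is the geometric ergodic theorem (ibid., Theorem 15.0.1).
Mixing passes to the chain $(Y_{t-1},Z_t)$, of which $(X_t,H_t)$ is a function.
\end{proof}

The last lemma is a version of Breiman's lemma. Here $X_t^\circ(y)$ refers to $Y_0^\circ=y$, and
vague convergence means convergence for bounded continuous functions vanishing near zero.

\begin{lemma}\label{l:breiman}
Let $(Y_t)$ be stationary with $\P(|Y_0|>1)>0$. Suppose that
$\P(|Y_0|>x/w)\lesssim w^\beta \tau(x)$ for all $x,w\ge1$, where $0<\beta<s_\infty$. If
$\P(x^{-2}Y_0\in\cdot)/\tau(x)\to\mu$ vaguely along a sequence $x\to\infty$, then along that
sequence, vaguely,
\[
 \frac{\P\big(x^{-1}(X_1,\dots,X_n)\in\cdot\big)}{\tau(x)}\to
 \int\P\big((X_1^\circ(y),\dots,X_n^\circ(y))\in\cdot\big)\mu(dy).
\]
\end{lemma}

\begin{proof}
Let $\Xi=K\prod_{t\le n}(1+|Z_t|)$. By Lemma~\ref{l:lip}, $|X_t-X_t^\circ(Y_0)|\le\Xi$ and
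$|X_t^\circ(Y_0)|\le\Xi|Y_0|$ for $t\le n$. It suffices to use a bounded Lipschitz test function
that vanishes near zero. For fixed $Z_1,\dots,Z_n$ the convergence then follows from the
continuity and homogeneity of $X_t^\circ(\cdot)$. The test function vanishes unless
$\Xi(1+|Y_0|)>cx$. Taking $w=x$ in the hypothesis gives $x^{-\beta}\lesssim\tau(x)$, so this event
has conditional probability at most $K\Xi^\beta\tau(x)$. As $\E\Xi^\beta<\infty$, dominated
convergence applies.
\end{proof}

\section{Irreducible coefficient matrices}\label{s:full}
The assumption of this section concerns only the matrices at the first lag.

\begin{assumption}\label{a:irr}
The matrices $B:=B_{11}$ and $\sum_jA_{1j}'A_{1j}$ are invertible. No subspace of $\R^d$ other than
$\{0\}$ and $\R^d$ is invariant under all the matrices
\[
 B^{-k-1}MB^k,\qquad k\ge0,\quad M\in\{A_{1j},B_{1j}:1\le j\le l\}.
\]
\end{assumption}

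Example~\ref{e:generic} shows that this holds for almost all coefficients. For
$Y_0^\circ\in\cK\setminus\{0\}$ define
\begin{equation}\label{gammak}
 \gamma=\lim_{n\to\infty}\frac1n\E\log|Y^\circ_n|,\qquad
 k(s)=\lim_{n\to\infty}\big(\E|Y_n^\circ|^s\big)^{1/n},\quad s<s_\infty.
\end{equation}
Lemma~\ref{l:spec} shows that these limits exist and do not depend on $Y_0^\circ$. It also defines
the measure $\nu_\alpha$ used below.

\begin{theorem}\label{t:stat}
Under Assumptions~\ref{a:noise} and~\ref{a:irr}, a stationary solution to
\eqref{bekk1}--\eqref{bekk2} exists if and only if $\gamma<0$. It is then unique and geometrically
$\beta$-mixing.
\end{theorem}

\begin{theorem}\label{t:tail}
Suppose in addition that $\gamma<0$, and that either $s_\infty=\infty$ or
$\E|Z|^{s_\infty}=\infty$. Then $k(\alpha)=1$ has a unique solution $\alpha\in(0,s_\infty)$. There
is $c_*>0$ such that, for every $n$ and every bounded continuous $\varphi$ vanishing near zero,
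\[
 \lim_{x\to\infty}x^\alpha\E\varphi\Big(\frac{X_1}x,\dots,\frac{X_n}x\Big)
 =c_*\int_\Theta\int_0^\infty\E\varphi\big(tX_1^\circ(\theta),\dots,tX_n^\circ(\theta)\big)
 \frac{\alpha\,dt}{t^{\alpha+1}}\,\nu_\alpha(d\theta).
\]
In particular, for every $y\ne0$,
\[
 \lim_{x\to\infty}x^\alpha\P(y'X_t>x)
 =c_*\int_\Theta\E\big(y'(\theta^1)^{1/2}Z\big)_+^\alpha\,\nu_\alpha(d\theta)>0.
\]
\end{theorem}

We prepare the proofs with three lemmas.

\begin{lemma}\label{l:rank}
Let $n_0=m+d^3$. For every $Y_0^\circ\ne0$, almost surely $Y_n^\circ\in\cK_+$ for all $n\ge n_0$.
Moreover, the chain $Y_n^\circ/|Y_n^\circ|^2$ visits every non-empty open subset of $\Theta$ with
positive probability.
\end{lemma}

\begin{proof}
Let $R_t$ be the range of $H_t^\circ$. Then $R_t\ne\{0\}$ for some $t\le m$. The space $R_{t+1}$
contains every $B_{1j}R_t$ and every $A_{1j}X_t^\circ$, so $\dim R_t$ does not decrease. Given the
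past, $X_t^\circ$ has a density on $R_t$. Hence, almost surely, $\dim R_{t+1}=\dim R_t$ implies
that $R_{t+1}=BR_t$ and $MR_t\subset BR_t$ for all $M\in\{A_{1j},B_{1j}\}$. If the dimension is
constant during $d^2$ steps from time $t$, then $R_t$ is invariant under $B^{-k-1}MB^k$ for
$k<d^2$. By the Cayley--Hamilton theorem for the map $N\mapsto B^{-1}NB$, it is invariant for all
$k$. So a non-zero dimension below $d$ increases within $d^2$ steps, which proves the first claim.

An open subset of $\Theta$ contains the direction of some $\Gamma_k(x)\ne0$. After time $n_0$ the
next $k$ values of $X_t^\circ$ have a positive density. If they are close to $tx$ with $t$ large,
then $Y^\circ_{n_0+k}$ has its direction in that subset.
\end{proof}

For complex $s$ with $\re s<s_\infty$ and $g\in C(\Theta)$, put
\[
 g^{[s]}(Y)=|Y|^sg(Y/|Y|^2),\qquad T_sg=\big(P^\circ g^{[s]}\big)\big|_\Theta,
\]
with $g^{[s]}(0)=0$ if $\re s>0$. By Lemma~\ref{l:lip}, $s\mapsto T_s$ is a holomorphic family of
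bounded operators on $C(\Theta)$. Let $\ell(\theta)=\E\log|G^\circ(\theta,Z)|$.

\begin{lemma}\label{l:spec}
Let $\sigma<s_\infty$ be real.
\begin{enumerate}[(a)]
\item The spectral radius of $T_\sigma$ is $k(\sigma)$. There are a strictly positive
$h_\sigma\in C(\Theta)$ and a finite measure $\nu_\sigma$ of full support such that
$k(\sigma)^{-n}T_\sigma^n\to h_\sigma\otimes\nu_\sigma$ exponentially fast in operator norm. We
take $h_0=1$.
\item For real $t\ne0$, the spectral radius of $T_{\sigma+it}$ is smaller than $k(\sigma)$.
\item The function $k$ is real-analytic, log-convex and not constant on any interval. Moreover,
$k(0)=1$ and $k'(0)=\nu_0(\ell)=\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed noise, $Y^\circ_{n_0}$ is continuous in $Y_0^\circ$, and almost surely it lies in
$\cK_+$. By Lemma~\ref{l:smooth}(a) and dominated convergence, the law of $Y^\circ_N$, with
$N=n_0+n_1$, is continuous in total variation as a function of $Y_0^\circ\in\Theta$. The variables
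$|Y_N^\circ|^\sigma$ are uniformly integrable by Lemma~\ref{l:lip}. So $T_s^N$ is compact for
$\re s=\sigma$, by the Arzel\`a--Ascoli theorem.

Let $k$ be the spectral radius of $T_\sigma$. It is positive because $T_\sigma1\ge c$. The
Krein--Rutman theorem gives a non-zero $g\ge0$ with $T_\sigma^Ng=k^Ng$. Then
$h=\sum_{j<N}k^{-j}T_\sigma^jg$ satisfies $T_\sigma h=kh$, and $h>0$ by Lemma~\ref{l:rank}.

Suppose that $T_sg=\zeta g$ with $g\ne0$, $\re s=\sigma$ and $|\zeta|=k$. Normalize
$\phi=g^{[s]}/h^{[\sigma]}$ so that $\max|\phi|=1$. The number $(\zeta/k)^n\phi(Y_0^\circ)$ is an
average of $\phi(Y_n^\circ)$ with respect to a probability equivalent to the law of $Y_n^\circ$.
So $|\phi(Y_0^\circ)|=1$ implies
\[
 \phi(Y_n^\circ)=(\zeta/k)^n\phi(Y_0^\circ)\quad\text{almost surely}.
\]
By Lemma~\ref{l:rank}, $|\phi|\equiv1$. By Lemma~\ref{l:smooth}(b), $\phi$ is constant on $\cK_+$.
Taking $n=n_0$ shows that it is constant on $\cK\setminus\{0\}$. Hence $s$ is real, $\zeta=k$, and
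$g$ is a multiple of $h$.

Since $|T_s^ng|\le T_\sigma^n|g|$ and $T_s^N$ is compact, this proves (b). The operators
$k^{-n}T_\sigma^n$ are uniformly bounded because $h>0$, so the eigenvalue $k$ is algebraically
simple. This gives the convergence in (a), and with it the second limit in \eqref{gammak}. The
functional $\nu_\sigma$ is positive, and has full support by Lemma~\ref{l:rank}.

By analytic perturbation theory (Kato, 1976, Chapter VII), the eigenvalue $k(s)$ and its
projection $\Pi_s$ are holomorphic near each real $\sigma$, and $k'(0)=\nu_0(\ell)$. This equals
$\gamma$, since $\E\log|Y_n^\circ|=\sum_{j<n}T_0^j\ell(Y_0^\circ)$ for $Y_0^\circ\in\Theta$.
Log-convexity follows from \eqref{gammak}. If $k$ were constant on an interval, it would equal one
everywhere. Then $1$ would be an eigenvalue of $T_{it}$ for small $t$, contrary to (b).
\end{proof}

Let $C^\delta$, with norm $\|\cdot\|_\delta$, be the space of $\delta$-H\"older functions on
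$(\Theta,\varrho)$, and put $\delta_0=\min(1,s_\infty/2)$. For $\re s\ge0$ and $0<\delta\le1$,
locally uniformly in $s$,
\begin{equation}\label{hold}
 |g^{[s]}(Y)-g^{[s]}(\wt Y)|\lesssim
 \|g\|_\delta\max(|Y|,|\wt Y|)^{\re s-\delta}\varrho(Y,\wt Y)^\delta.
\end{equation}
To see this, distinguish whether or not $\varrho(Y,\wt Y)$ exceeds half of the maximum.

\begin{lemma}\label{l:holder}
Let $g\in C^{\delta_0}$ and $0\le\re s_0<s_\infty$. There is $\delta>0$ such that the following
holds for $s$ near $s_0$ with $\re s\ge0$.
\begin{enumerate}[(a)]
\item If $T_{s_0}$ has spectral radius below one, then $(I-T_s)^{-1}g$ is bounded in $C^\delta$.
\item If $s_0$ is real and $k(s_0)=1$, then $\Pi_sg$ and
$N_sg:=\sum_{n\ge0}T_s^n(g-\Pi_sg)$ are bounded in $C^\delta$.
\end{enumerate}
As functions of $s$ with values in $C(\Theta)$, all these are holomorphic.
\end{lemma}

\begin{proof}
By \eqref{hold} and Lemma~\ref{l:lip}, $\|T_s^ng\|_{\delta_0}\le K^{n+1}$. Suppose that functions
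$g_n$ satisfy $\|g_n\|_\infty\le Ke^{-cn}$ and $\|g_n\|_{\delta_1}\le K^{n+1}$ for some
$\delta_1>0$. By the inequality
$\|g_n\|_\delta\lesssim\|g_n\|_\infty^{1-\delta/\delta_1}\|g_n\|_{\delta_1}^{\delta/\delta_1}$, the
series $\sum g_n$ then converges in $C^\delta$ for small $\delta$. For (a), apply this to
$g_n=T_s^ng$. For (b), apply it first to the increments of $k(s)^{-n}T_s^ng$, which converges to
$\Pi_sg$, and then to $g_n=T_s^ng-k(s)^n\Pi_sg$. The sup-norm bounds are uniform near $s_0$ by
perturbation theory, which also gives holomorphy.
\end{proof}

From now on $h_\sigma$ also denotes the extension $h_\sigma^{[\sigma]}$. Lemma~\ref{l:lip},
uniform continuity and dominated convergence give, for every real $\sigma<s_\infty$,
\begin{equation}\label{drift}
 Ph_\sigma(Y)=\big(k(\sigma)+o(1)\big)h_\sigma(Y),\qquad|Y|\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:stat}]
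Let $\gamma<0$. Then $k(\sigma)<1$ for small $\sigma>0$, so $Y_n^\circ\to0$ in probability. By
Lemma~\ref{l:rank}, $Y^\circ_{n_0+n}\ge\xi\cB^n\bc$ for a random $\xi>0$. Hence $\cB^n\to0$ by
Lemma~\ref{l:state}. By \eqref{drift}, Lemma~\ref{l:erg} applies with $\cV=1+h_\sigma$.

Now let $\gamma\ge0$, and suppose that a stationary solution exists. Then $(Y_t)$ is a stationary
chain as in \eqref{chain}. We have $\ell\in C^{\delta_0}$ by Lemma~\ref{l:lip}, so
$\omega=N_0\ell$ is in $C^\delta$ for some $\delta\in(0,\delta_0]$. The function
$v(Y)=\log|Y|+\omega^{[0]}(Y)$ satisfies $P^\circ v=v+\gamma$. By Lemma~\ref{l:lip} and
\eqref{hold},
\[
 Pv(Y)=v(Y)+\gamma+O(|Y|^{-\delta}),\qquad|Y|\to\infty.
\]
If $\gamma>0$, put $\bar v=v$. If $\gamma=0$, then $k(-\delta)>1$ by Lemma~\ref{l:spec}(c), and we
put $\bar v=v+Kh_{-\delta}$ with $K$ large. In both cases $P\bar v\ge\bar v$ for large $|Y|$; in
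the second case this uses \eqref{drift}.

Let $V=(\bar v-L)_+1_{\{|Y|\ge1\}}$. Since $|G(Y,z)|\ge c|Y|$, for large $L$ we have $PV\ge V$
everywhere. Also $V-(\log|Y|)_+$ is bounded, so
$|V(Y_1)-V(Y_0)|\lesssim1+\log(1+|Z_1|)$. An integrable difference of two identically distributed
variables has mean zero, as one sees by truncation. Thus $PV(Y_0)=V(Y_0)$ almost surely. Since
$\E e^{-V(Y_1)}=\E e^{-V(Y_0)}$, equality holds in the conditional Jensen inequality, and
$V(Y_1)=V(Y_0)$ almost surely. This is impossible, because $|Y_1|\ge c|X_1|$ is unbounded given
$Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
By Lemma~\ref{l:rank} and compactness, there is $c>0$ such that
$\P(H^\circ_{n_0+1}>cI)\ge1/2$ for all $Y_0^\circ\in\Theta$. Hence
$k(s)^{n_0+1}\ge\frac12\E(c|Z|)^s$ for $s>0$, with a new $c$. The right-hand side tends to
infinity as $s\uparrow s_\infty$. By log-convexity $\alpha$ exists, is unique, and
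$k'(\alpha)>0$.

Let $Y$ have the invariant law $\pi$. By \eqref{drift} and Lemma~\ref{l:erg},
$\E|Y|^\sigma<\infty$ for $0<\sigma<\alpha$. For $\sigma\in(\alpha,s_\infty)$, \eqref{drift} gives
$Ph_\sigma\ge(1+\eta)h_\sigma-K$, and therefore
\[
 P(h_\sigma-K/\eta)_+\ge(1+\eta)(h_\sigma-K/\eta)_+.
\]
As $\pi$ is invariant and has unbounded support, $\E|Y|^\sigma=\infty$.

For $0<\re s<\alpha$ and $g\in C(\Theta)$ define
\[
 M(s,g)=\E g^{[s]}(Y),\qquad R(s,g)=\E\big[g^{[s]}(G(Y,Z))-g^{[s]}(G^\circ(Y,Z))\big].
\]
Stationarity gives $M(s,g-T_sg)=R(s,g)$. Since $k(\re s)<1$,
\begin{equation}\label{mellin}
 M(s,g)=R\big(s,(I-T_s)^{-1}g\big).
\end{equation}
If $g\in C^\delta$ and $\delta\le\re s$, then by \eqref{hold} and Lemma~\ref{l:lip} the integrand
in $R(s,g)$ is at most
\[
 K\|g\|_\delta(1+|Y|)^{\re s-\delta}(1+|Z|)^{\re s}.
\]
This is integrable for $\re s<\min(\alpha+\delta,s_\infty)$. So $R(s,g_s)$ is holomorphic near a
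point of the line $\re s=\alpha$ whenever $g_s$ is holomorphic in $C(\Theta)$ and bounded in
$C^\delta$ near that point.

Fix $g\in C^{\delta_0}$. By Lemmas~\ref{l:spec}(b) and~\ref{l:holder}(a), \eqref{mellin} extends
holomorphically near every $\alpha+it$ with $t\ne0$. Near $\alpha$ we have
$(I-T_s)^{-1}g=\Pi_sg/(1-k(s))+N_sg$. Hence, by Lemma~\ref{l:holder}(b),
\[
 M(s,g)-\frac{\alpha c_*\nu_\alpha(g)}{\alpha-s},\qquad\text{where}\quad
 c_*=\frac{R(\alpha,h_\alpha)}{\alpha k'(\alpha)},
\]
extends holomorphically to a neighborhood of the whole line. For $g\ge0$, Lemma~\ref{l:taub}(a)
yields
\[
 x^\alpha\E\big[g(Y/|Y|^2);\,|Y|>x\big]\to c_*\nu_\alpha(g).
\]
If $c_*$ were zero, Lemma~\ref{l:taub}(b) with $g=1$ would give a finite moment of order above
$\alpha$. So $c_*>0$. Since $C^{\delta_0}$ is dense in $C(\Theta)$, $Y$ is regularly varying, and
Lemma~\ref{l:breiman} with $\tau(x)=x^{-\alpha}$ gives the limit in the theorem. The last constant
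is positive because $\nu_\alpha(\Theta\cap\cK_+)>0$ and $f>0$.
\end{proof}

\begin{example}\label{e:generic}
Let $A=A_{11}$ and $B=B_{11}$ be invertible. Suppose that $N=B^{-1}A$ has distinct complex
eigenvalues, and that $B$ has no zero entry in an eigenbasis of $N$. Then Assumption~\ref{a:irr}
holds, whatever the other coefficients are. Indeed, let $R\ne\{0\}$ be a complex subspace that is
invariant under $N$ and $B^{-1}NB$. Then $R$ and $BR$ are $N$-invariant, so both are coordinate
subspaces. As $BR$ contains a vector without zero entries, $R=\mathbb C^d$.

By Burnside's theorem, $N$ and $B^{-1}NB$ then generate the full matrix algebra. The latter
property is Zariski-open in $(A,B)$, and it implies Assumption~\ref{a:irr}. Hence, for all
$d,p,q,l$, the assumption holds outside a proper algebraic subset of the parameter space. This
includes the standard model with $p=q=l=1$.
\end{example}

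\begin{example}
Let the components of $Z$ be independent Student or skewed Student variables, possibly with
different degrees of freedom. Then $s_\infty$ is the smallest of these and
$\E|Z|^{s_\infty}=\infty$, so both theorems apply. Under Assumption~\ref{a:irr} and $\gamma<0$,
every portfolio $y'X_t$ has the same tail index $\alpha<s_\infty$.
\end{example}

\section{The scalar BEKK process}\label{s:scalar}
We now let $d\ge2$, $a>0$, $0<b<1$, and
\begin{equation}\label{scalar}
 H_t=C+aX_{t-1}X_{t-1}'+bH_{t-1}.
\end{equation}
Every subspace is invariant, so Assumption~\ref{a:irr} fails. For $u\in\S^{d-1}$ put
\[
 W(u)=b+a(u'Z)^2,\qquad\gamma_*=\max_u\E\log W(u).
\]
If $\gamma_*<0$, let $\alpha(u)$ be the unique positive solution of $\E W(u)^{\alpha(u)/2}=1$, and
let $\alpha=\min_u\alpha(u)$.

\begin{theorem}\label{t:scalar}
Let $f$ be a strictly positive Schwartz function.
\begin{enumerate}[(a)]
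\item If $\gamma_*>0$, there is no stationary solution to \eqref{bekk1} and \eqref{scalar}.
\item If $\gamma_*<0$, there is a unique stationary solution, and it is geometrically
$\beta$-mixing. There is a continuous $w:\S^{d-1}\to(0,\infty)$ such that, for every continuous
$g$, as $x\to\infty$,
\begin{equation}\label{mixture}
 \E\Big[g\Big(\frac{X_t}{|X_t|}\Big);\,|X_t|>x\Big]
 =\int g(u)w(u)x^{-\alpha(u)}du+o\Big(\int x^{-\alpha(u)}du\Big).
\end{equation}
Thus $|X_t|$ is regularly varying with index $\alpha$, but $x^\alpha\P(|X_t|>x)\to0$ unless the set
$\{u:\alpha(u)=\alpha\}$ has positive measure.
\item If in addition the Hessian of $\alpha(\cdot)$ is non-singular at every global minimizer, then
for some $c>0$
\[
 \P(|X_t|>x)\sim c\,x^{-\alpha}(\log x)^{-(d-1)/2}.
\]
Moreover, $X_t$ is multivariate regularly varying, and the support of its spectral measure is the
finite set of global minimizers.
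\end{enumerate}
\end{theorem}

The function $\alpha(\cdot)$ is smooth by the implicit function theorem, so (c) follows from
\eqref{mixture} by Laplace's method. Parts (a) and (b) are proved in the Appendix.

\begin{example}
Let $N_1,\dots,N_d$ be independent standard normal variables. Independently of these, let
$R_1,\dots,R_d$ be i.i.d.\ and non-degenerate, with mean one and finitely many positive values.
The two vectors
\[
 Z^{(1)}=\sqrt{R_1}\,(N_1,\dots,N_d)',\qquad Z^{(2)}=(\sqrt{R_1}N_1,\dots,\sqrt{R_d}N_d)'
\]
have the same marginal laws and the same covariance matrix. Assume $\gamma_*<0$. By Jensen's
inequality and continuity, this holds if $a+b\le1$, and also slightly beyond.

For $Z^{(1)}$ the function $\alpha(\cdot)$ is constant. By \eqref{mixture} the tails are Pareto and
the spectral measure has a positive density.

For $Z^{(2)}$ we have $\E W(u)=a+b$ and
\[
 \E W(u)^s=\E\Big(b+aN_1^2\sum_iv_iR_i\Big)^s,\qquad v_i=u_i^2.
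\]
This is a symmetric function of $v$ on the simplex. Its Hessian is positive definite for $s>1$ and
negative definite for $0<s<1$. The minimizers of $\alpha(\cdot)$ are its maximizers for
$s=\alpha/2$. There are three cases.
\begin{enumerate}[(i)]
\item If $a+b<1$, then $\alpha>2$ and the maximizers are the vertices. The inward derivatives there
are negative, so (c) applies. The spectral measure lives on the coordinate axes, and the components
of $X_t$ are asymptotically independent for every $C$.
\item If $a+b=1$, then $\alpha(\cdot)\equiv2$. The tails are Pareto and the spectral measure has a
positive density.
\item If $a+b>1$, then $\alpha<2$ and the maximizer is the barycenter. Again (c) applies. The
spectral measure lives on the points $(\pm1,\dots,\pm1)/\sqrt d$, so all components are extreme
together and have asymptotically the same modulus.
\end{enumerate}
\end{example}

\section{Concluding remarks}\label{s:concl}
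For almost all coefficients, BEKK-GARCH processes with general noise behave as Kesten's theorem
would suggest, although the recursion is not linear. The scalar process shows that restricted
models can behave differently, and that their extremal dependence is sensitive to the joint law of
the noise.

We have not classified all coefficients that violate Assumption~\ref{a:irr}. The diagonal BEKK
process with non-spherical noise is the most important remaining case. For the scalar process we
leave open the boundary $\gamma_*=0$, as well as noise with polynomial tails. Finally, our
solutions are constructed as Markov chains, and we do not claim that $X_t$ is a measurable function
of $(Z_s)_{s\le t}$.

\appendix
\section*{Appendix: Proof of Theorem~\ref{t:scalar}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
Here $m=1$, $\cK=\cS_+$ and $H_*=C/(1-b)$. One step from $Y$ leads to $Y_+=bY+axx'$, where
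$x=H^{1/2}Z$ and $H=H_*+Y$. A subscript $+$ will refer to this next state. Let $r=\tr Y$ and
$\theta=Y/r$. Let $\lambda_1\ge\lambda_2$ be the two largest eigenvalues of $I+Y$, let $u$ be a top
unit eigenvector, and put $\eps=(\lambda_2/\lambda_1)^{1/2}$. For $S\in\cS_+$ let $W(S)=b+aZ'SZ$
and $\Lambda(S,s)=\E W(S)^s$. We write $\Lambda(u,s)$ when $S=uu'$.

Since $|x|^2=Z'HZ$,
\begin{equation}\label{A1}
 r_+=rW(\theta+H_*/r)\ge rW(\theta).
\end{equation}
Write $x=(I+Y)^{1/2}z$, so that $|z|\asymp|Z|$. For $r\ge1$,
\begin{equation}\label{A2}
 \|\theta-uu'\|+1/r\lesssim\eps^2,\qquad\|\theta_+-\theta\|\lesssim\eps|z|^2.
\end{equation}
The second bound follows from $\theta_+-\theta=a(xx'-|x|^2\theta)/r_+$ and $r_+\ge br$, because
$|x|\lesssim\sqrt r|z|$ and the part of $x$ orthogonal to $u$ is $O(\eps\sqrt r|z|)$.

Let $\Delta_{ij}(H)=H_{ii}H_{jj}-H_{ij}^2$, so that
$\sum_{i<j}\Delta_{ij}(H)\asymp\lambda_1\lambda_2$. Let $v_i$ be the normalized $i$th column of
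$H^{1/2}$, and let $\Pi_{ij}$ be the orthogonal projection onto the span of $v_i$ and $v_j$. From
$H_+=C+H^{1/2}(bI+aZZ')H^{1/2}$ we get
\begin{equation}\label{A3}
 (H_+)_{ii}=C_{ii}+H_{ii}W(v_i),\qquad
 \Delta_{ij}(H_+)\le\Delta_{ij}(H)D(\Pi_{ij})+K(1+r_+),
\end{equation}
where $D(\Pi)=b(b+a|\Pi Z|^2)$. If $v,\wt v$ is an orthonormal basis of the range of $\Pi$, then
\begin{equation}\label{A4}
 D(\Pi)<W(v)W(\wt v)\quad\text{almost surely}.
\end{equation}

\medskip\noindent\textbf{Proof of (a).}
Let $u_*$ attain $\gamma_*$. By \eqref{A4} and compactness,
$\sup_\Pi\E\log D(\Pi)<2\gamma_*$. So there are $s\in(0,1/2)$ and $\eta>0$ such that, whenever
$\|\theta-u_*u_*'\|<\eta$,
\[
 \sup_\Pi\E\big(D(\Pi)/W(\theta)^2\big)^s\le1-\eta,\qquad\E W(\theta)^{-s}\le1-\eta.
\]
Put $V(Y)=\sum_{i<j}(\Delta_{ij}(H)/r^2)^s+Lr^{-s}$ with $L\ge1$ large. On the set
$\mathcal D=\{\|\theta-u_*u_*'\|<\eta,\ V<1\}$, \eqref{A1}--\eqref{A3} give
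\[
 PV\le(1-\eta/2)V,\qquad\E\|\theta_+-\theta\|\lesssim\eps\lesssim V.
\]
Up to the exit time from $\mathcal D$, the sums of $V(Y_n)$ and of $\|\theta_n-\theta_{n-1}\|$
therefore have expectation $O(V(Y_0))$. Suppose that $\|\theta_0-u_*u_*'\|<\eta/2$ and that
$V(Y_0)$ is small. Then with probability at least $1/2$ the chain never leaves $\mathcal D$, and
$V(Y_n)\to0$. Such a starting point is reached from any state by one large $x$ that is almost
parallel to $u_*$. So $r_n\to\infty$ with positive probability, which excludes stationarity.

\medskip\noindent\textbf{Proof of (b).}
Put $\kappa(u)=\alpha(u)/2$ and $\kappa=\alpha/2$.

\medskip\noindent\emph{Step 1: Large states are nearly of rank one.}
For $0<\kappa_1<\kappa$ we have $\max_u\Lambda(u,\kappa_1)<1$. By \eqref{A4} and the
Cauchy--Schwarz inequality, $\E D(\Pi)^{\kappa/2}<1$ for every $\Pi$. By compactness there is
$\kappa_2\in(\kappa,2\kappa)$ with $\sup_\Pi\E D(\Pi)^{\kappa_2/2}<1$. For
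$\kappa_1\in(\kappa_2/2,\kappa)$, \eqref{A3} shows that
\[
 \cV=1+\sum_iH_{ii}^{\kappa_1}+\sum_{i<j}\Delta_{ij}(H)^{\kappa_2/2}
 \asymp\lambda_1^{\kappa_1}+(\lambda_1\lambda_2)^{\kappa_2/2}
\]
satisfies $P\cV\le(1-\eta)\cV+K$. Lemma~\ref{l:erg} gives existence, uniqueness and mixing. It also
shows that $\pi(r^s)<\infty$ for $0<s<\kappa$.

Let $\delta=\min(1,\kappa/2)$. We fix $\kappa_1<\kappa<\sigma_1$ so close to $\kappa$ that
$(\sigma_1-\delta)/\kappa_1+\delta/\kappa_2\le1$. Then
\begin{equation}\label{A5}
 (1+r)^{\sigma_1}\eps\lesssim\lambda_1^{\sigma_1-\delta}(\lambda_1\lambda_2)^{\delta/2}\lesssim\cV.
\end{equation}
In particular, $\pi(r>x,\ \eps>\eta)=O(x^{-\sigma_1})$ for every $\eta>0$.

\medskip\noindent\emph{Step 2: Differentiation along rotations.}
For $O\in SO(d)$, let $P_O$ be the kernel of the model with $(C,Z)$ replaced by $(OCO',OZ)$. Let
$\mu_O$ be the image of a measure $\mu$ under $Y\mapsto OYO'$. Then $(\mu P)_O=\mu_OP_O$. Under
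$P_O$, the vector $z=(I+Y)^{-1/2}x$ has the density
\[
 q_O(Y,z)=f(Mz)|\det M|,\qquad M^{-1}=(I+Y)^{-1/2}(OH_*O'+Y)^{1/2}O.
\]
Both $M$ and $M^{-1}$ are bounded uniformly in $Y$, since the two matrices under the roots are
comparable. Every derivative of the matrix square root is bounded on $\{H\ge cI\}$, as one sees by
differentiating $H^{1/2}=\mathrm{const}\cdot\int_0^\infty(I-t(tI+H)^{-1})t^{-1/2}dt$. Hence every
derivative of $M$ in $O$ is bounded, and for all $j,n$, uniformly in $Y$,
\begin{equation}\label{A6}
 |\partial_O^jq_O(Y,z)|\lesssim(1+|z|)^{-n}.
\end{equation}
Let $\mathbf B$ be the Banach space of measurable functions with norm $\sup|g|/\cV$. Since
$I+Y_+\le(1+a|z|^2)(I+Y)$, \eqref{A6} shows that $O\mapsto P_O$ is $C^\infty$ in the operator norm
on $\mathbf B$.

Call a measure $\mu$ \emph{smooth} if $O\mapsto\mu_O\in\mathbf B^*$ is $C^\infty$ near the
identity. Let $[\mu]_j$ be the largest norm of its derivatives of order at most $j$ at the
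identity. By Lemma~\ref{l:erg}, $I-P+1\otimes\pi$ is invertible on $\mathbf B$. Near the identity
we therefore have $\pi_O=\pi(I-P_O+1\otimes\pi)^{-1}$, so $\pi$ is smooth.

Next let $Q=1_{\{r>L_0\}}P$, with $L_0$ so large that $Q\cV\le(1-\eta)\cV$ for some $\eta>0$, and
define $Q_O$ likewise. If $\nu$ is a rotation invariant measure with $\nu(\cV)<\infty$, then
$\mu=\sum_{n\ge0}\nu Q^n$ satisfies $\mu_O=\nu(I-Q_O)^{-1}$. So $\mu$ is smooth and
\begin{equation}\label{A7}
 [\mu]_j\lesssim\nu(\cV),
\end{equation}
with a constant that does not depend on $\nu$.

\medskip\noindent\emph{Step 3: A Mellin transform for each direction.}
Let $\chi(\theta)\in[0,1]$ be a Lipschitz function of the top eigenvalue of $\theta$, equal to zero
below $2/3$ and to one above $3/4$. For an even Lipschitz function $\psi$ on $\S^{d-1}$ put
\[
 \wt\psi(\theta)=\chi(\theta)\psi(u),\qquad F_{s,\psi}(Y)=r^s\wt\psi(\theta).
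\]
The function $\wt\psi$ is Lipschitz, with norm $O(\|\psi\|_{\rm Lip})$. Let $\mu$ be smooth, and
let $\bar P$ be $P$ or $Q$. We claim that, for $0<\re s<\sigma_1$,
\begin{equation}\label{A8}
 \mathcal L(\psi):=\mu\big(\bar PF_{s,\psi}-F_{s,\Lambda(\cdot,s)\psi}\big)
 =\int\psi(u)\rho_\mu(s,u)\,du,
\end{equation}
where $\rho_\mu$ is jointly continuous, even in $u$ and holomorphic in $s$. Moreover, for some $j$
that depends only on $d$,
\begin{equation}\label{A9}
 |\rho_\mu(s,u)|\lesssim(1+|s|)^{j+1}[\mu]_j.
\end{equation}

To prove this, put $\Lambda_O(u)=\Lambda(O'u,s)$. Then
\[
 \mathcal L(\psi\circ O)=\mu_O(D_O),\qquad D_O=\bar P_OF_{s,\psi}-F_{s,\Lambda_O\psi}.
\]
We show that, for every $j$,
\begin{equation}\label{A10}
 |\partial_O^jD_O(Y)|\lesssim(1+|s|)^{j+1}\|\psi\|_{\rm Lip}(1+r)^{\re s}\eps.
\end{equation}
Where $\eps$ is bounded away from zero, each of the two terms of $D_O$ obeys this bound, by
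\eqref{A6} and $b>0$. Where $\eps$ is small we have $r>L_0$ and $\chi=1$. There \eqref{A1}, applied
to the rotated model, gives
\begin{align*}
 D_O(Y)={}&\int r_+^s\big(\wt\psi(\theta_+)-\wt\psi(\theta)\big)q_O(Y,z)\,dz\\
 &+r^s\psi(u)\big[\Lambda(O'\theta O+H_*/r,s)-\Lambda(O'uu'O,s)\big].
\end{align*}
In the integral only $q_O$ depends on $O$, so \eqref{A2} and \eqref{A6} apply. In the second term,
the $i$th derivatives of $\Lambda(\cdot,s)$ are $O((1+|s|)^i)$ on bounded subsets of $\cS_+$, and
\eqref{A2} applies again. This proves \eqref{A10}.

By \eqref{A5}, $O\mapsto D_O$ is thus smooth with values in $\mathbf B$. The Laplacian
$\Delta_{\S}$ of the sphere is a sum of squares of generators of rotations. Differentiating
$\mathcal L(\psi\circ O)$ at the identity therefore gives, for smooth $\psi$ and every $n$,
\[
 \big|\mathcal L\big((1-\Delta_{\S})^n\psi\big)\big|
 \lesssim(1+|s|)^{2n+1}[\mu]_{2n}\|\psi\|_{\rm Lip}.
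\]
The Lipschitz norm is dominated by the $L^2$-Sobolev norm of order $d+1$. So $\mathcal L$ belongs
to the Sobolev space of order $2n-d-1$. For $n=d+1$ that space embeds into the continuous
functions. Finally, $\mathcal L(\psi)$ is holomorphic in $s$ by \eqref{A10} and dominated
convergence, and a locally bounded, weakly holomorphic family is holomorphic. This proves
\eqref{A8} and \eqref{A9}.

Take $\mu=\pi$ and $\bar P=P$. For $0<\re s<\kappa$ we have $|\Lambda(u,s)|<1$, and by invariance
$\pi(PF_{s,\psi})=\pi(F_{s,\psi})$. Replacing $\psi$ by $\psi/(1-\Lambda(\cdot,s))$ in \eqref{A8},
we obtain
\begin{equation}\label{A11}
 \pi(F_{s,\psi})=\int\psi(u)\frac{\rho_\pi(s,u)}{1-\Lambda(u,s)}\,du.
\end{equation}

\medskip\noindent\emph{Step 4: $\rho_\pi(\kappa,u)>0$ for all $u$.}
Choose $R$ with $\pi(r\le R)>0$. If $Y_0$ has trace at most $R$, the density of $(X_1,\dots,X_d)$
is bounded below on bounded sets, uniformly in $Y_0$. The image of Lebesgue measure under
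$\Gamma_d$ has a density proportional to $(\det S)^{-1/2}$ on the positive definite matrices $S$.
Since $Y_d=b^dY_0+\Gamma_d(X_1,\dots,X_d)$, the law $\pi$ dominates a multiple of Lebesgue measure
on $\mathcal Y=\{2RI\le Y\le3RI\}$. We may assume that $L_0\ge3Rd$.

Let $\nu$ be the law of $bY+axx'$, where $Y$ is uniform on $\mathcal Y$ and $x$ is independent and
uniform on $\{L\le|x|^2\le2L\}$. This law is rotation invariant, and for large $L$
\[
 \nu(r^\kappa\chi)\ge cL^\kappa,\qquad
 \nu(\cV)\lesssim L^{\kappa_1}+L^{\kappa_2/2}=o(L^\kappa).
\]
Also $\nu_0:=(1_{\{r\le L_0\}}\pi)P\ge c_L\nu$ for some $c_L>0$. From $\pi=\nu_0+\pi Q$ we get
$\pi\ge c_L\mu$, where $\mu=\sum_n\nu Q^n$. Since $\mu=\nu+\mu Q$ and
$\nu(F_{s,\psi})=\nu(r^s\chi)\int\psi\,du$, \eqref{A8} with $\bar P=Q$ gives, for real
$s\in(0,\kappa)$,
\[
 \mu(F_{s,\psi})=\int\psi(u)\frac{\nu(r^s\chi)+\rho_\mu(s,u)}{1-\Lambda(u,s)}\,du.
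\]
Compare this with \eqref{A11} for all $\psi\ge0$, and let $s\uparrow\kappa$. By \eqref{A7} and
\eqref{A9},
\[
 \rho_\pi(\kappa,u)\ge c_L\big(\nu(r^\kappa\chi)+\rho_\mu(\kappa,u)\big)
 \ge c_L\big(cL^\kappa-o(L^\kappa)\big).
\]
This is positive when $L$ is large.

\medskip\noindent\emph{Step 5: Inversion.}
The variable $\log W(u)$ has a density that depends continuously on $u$ in $L^1$. Hence
$\Lambda(u,s)\to0$ as $|\mathrm{Im}\,s|\to\infty$, uniformly in $u$ and in bounded $\re s\ge0$. In
the strip $\kappa/2\le\re s\le\kappa$, the equation $\Lambda(u,s)=1$ forces
$s=\kappa=\kappa(u)$. At such points $\partial_s\Lambda>0$. By compactness and the implicit
function theorem, there is $\eta>0$ with $\kappa+3\eta<\sigma_1$ such that
\[
 |1-\Lambda(u,s)|\ge c\min(1,|s-\kappa(u)|),\qquad\kappa/2\le\re s\le\kappa+3\eta.
\]
By Step 4 we may also assume that
\[
 c_0(u)=\frac{\rho_\pi(\kappa(u),u)}{\kappa\,\partial_s\Lambda(u,\kappa(u))}
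\]
is positive on $\mathcal M=\{u:\kappa(u)\le\kappa+2\eta\}$. Extend $c_0$ to a positive, even,
continuous function on the sphere.

Let $\varphi\in C_c^\infty(\R)$ and $\hat\varphi(s)=\int\varphi(v)e^{-sv}dv$. Fourier inversion and
\eqref{A11} give
\[
 \pi\big(\varphi(\log r-t)\wt\psi\big)=\int\psi(u)\,\frac1{2\pi i}\int_{\re s=\kappa/2}
 \hat\varphi(s)e^{-st}\frac{\rho_\pi(s,u)}{1-\Lambda(u,s)}\,ds\,du.
\]
Move the contour to $\re s=\kappa+3\eta$ for $u\in\mathcal M$, and to $\re s=\kappa+\eta$
otherwise. This is permitted by \eqref{A9} and the rapid decay of $\hat\varphi$. Collecting the
residue at $\kappa(u)$, we find that, as $t\to\infty$,
\begin{equation}\label{A12}
 \pi\big(\varphi(\log r-t)\wt\psi\big)
 =\kappa\int_{\mathcal M}\psi(u)c_0(u)\hat\varphi(\kappa(u))e^{-\kappa(u)t}du
 +O(e^{-(\kappa+\eta)t}).
\end{equation}

Put $\tau(x)=\int x^{-\alpha(u)}du$ and $t=2\log x$. Since $\tau(x)=x^{-\alpha+o(1)}$, the error in
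\eqref{A12} is $o(\tau(x))$, and so is the probability bounded at the end of Step 1. Applying
\eqref{A12} at $t,t+1,\dots$ and summing gives $\pi(r>x^2)\lesssim\tau(x)$. Hence the tail bound in
Lemma~\ref{l:breiman} holds with $\beta=\max_u\alpha(u)$.

Every sequence $x\to\infty$ has a subsequence along which $x^{-\alpha(u)}du/\tau(x)$ converges
weakly to an even probability $\varpi$ on $\{u:\alpha(u)=\alpha\}$. Along that subsequence,
\eqref{A12}, the tail bound and Step 1 show that $\P(x^{-2}Y_0\in\cdot)/\tau(x)$ converges vaguely.
The limit is the image of
\[
 \kappa r^{-\kappa-1}dr\,c_0(u)\varpi(du)\quad\text{under}\quad(r,u)\mapsto ruu'.
\]
For $Y_0^\circ=ruu'$ we have $X_1^\circ=\sqrt r\,(u'Z_1)u$. By Lemma~\ref{l:breiman}, the left-hand
side of \eqref{mixture}, divided by $\tau(x)$, therefore converges to
\[
 \int g(u)w(u)\varpi(du),\qquad w(u)=2c_0(u)\,\E(u'Z)_+^\alpha>0.
\]
The right-hand side, divided by $\tau(x)$, has the same limit. As the sequence was arbitrary,
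\eqref{mixture} follows. The remaining assertions of (b) hold because $x^{-\alpha(u)}du/\tau(x)$
concentrates on the minimizers, and by dominated convergence. \qed

\end{document}
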